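\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mp}{\mathcal M^+}

\begin{document}

\title[Normalized solutions for all non-critical parameters]
{Degree formula and nontrivial normalized solutions of mass-critical Gross--Pitaevskii systems for all non-critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
\[
-\Delta u_i+V_i(x)u_i=a_iu_i^3+\beta u_iu_{3-i}^2+\mu u_i,\quad i=1,2,\qquad \int_\Omega(u_1^2+u_2^2)=1,
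\]
with trapping potentials and Dirichlet conditions, in the plane with $k$ holes. Gao, Guo, Yan and Yu found solutions with two positive components when $\min\{a_1,a_2\}$ is below the Townes mass and $\beta$ lies in one of the first few non-critical intervals. For $k\ge1$ we remove both restrictions. Such a solution exists for all $a_1,a_2>0$ and $\beta\ge0$ outside an explicit critical set, provided the semi-trivial solutions are all transversally unstable or all transversally stable. We also compute the Leray--Schauder degree for every $k\ge0$ and all non-critical parameters. For $\beta>\max\{a_1,a_2\}$ the range is optimal: at each critical value, and in each domain, existence fails for a suitable potential $V_1=V_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $O_1,\dots,O_k$, $k\ge0$, be smooth, bounded, simply connected planar domains with disjoint closures, and let $\Omega=\R^2\setminus\bigcup_j\bar O_j$. This paper is about the Gross--Pitaevskii system
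\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+V_1(x)u_1=a_1u_1^3+\beta u_1u_2^2+\mu u_1&\text{in }\Omega,\\
-\Delta u_2+V_2(x)u_2=a_2u_2^3+\beta u_2u_1^2+\mu u_2&\text{in }\Omega,\\
u_1,u_2\ge0\ \text{ in }\Omega,\qquad u_1=u_2=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with prescribed total mass
\begin{equation}\label{mass}
M(u):=\int_\Omega(u_1^2+u_2^2)=1 .
\end{equation}
Throughout, $0<a_1\le a_2$ and $\beta\ge0$. The unknowns are $\mu\in\R$ and a pair $u=(u_1,u_2)$ in
\[
\mathcal H=\Big\{u\in H^1_0(\Omega)^2:\ \int_\Omega (V_1u_1^2+V_2u_2^2)<\infty\Big\}.
\]
The problem describes a two-component Bose--Einstein condensate with attractive interactions. A solution is {\bf nontrivial} if both components are positive, and {\bf semi-trivial} otherwise.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\R^2$, and put
\[
a^*=\int_{\R^2}Q^2,\qquad \beta_m^*=ma^*+\sqrt{(ma^*-a_1)(ma^*-a_2)}\quad(m\in\N,\ ma^*>a_2).
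\]
For $a_2<a^*$ and $\beta<\beta_1^*$ the energy has a minimizer under the constraint \eqref{mass}; see \cite{BC,GLWZ}. For parameters close to critical values, concentrating solutions can be built by reduction, as was done for one equation in \cite{LPWY}. The closest work to ours is that of Gao, Guo, Yan and Yu, who used the Leray--Schauder degree to prove the following.

\begin{theoremA}[{\cite[Theorems 1.1 and 1.2]{GGYY}}]
Under conditions on $V_1,V_2$ at infinity and on $\partial\Omega$, and an explicit bound on $V_1-V_2$, problem \eqref{sys}--\eqref{mass} has a nontrivial solution in each of these cases:
\begin{enumerate}
\item[(i)] $a_2<a^*$, $a_2<\beta<\beta_1^*$, $k\ge0$;
\item[(ii)] $a_2<a^*$, $\beta_1^*<\beta<\beta_2^*$, $k\ge1$;
\item[(iii)] $a_1<a^*<a_2<2a^*$, $a_2<\beta<\beta_2^*$, $k\ge1$;
\item[(iv)] $\beta<a_1<a^*$, $a_2\notin a^*\N$, $k\ge0$.
\end{enumerate}
\end{theoremA}

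Two obstacles to going further are pointed out in \cite{GGYY}. From $\beta_2^*$ on, several peaks may converge to one point. For $a_1>a^*$, peaks of different types may coexist. Our purpose is to treat the whole parameter range.

We assume only that $0\le V_i\in C^1(\bar\Omega)$ and that, for some $c_0,R_0>0$,
\begin{equation}\label{V}
\nabla V_i(x+y)\cdot\frac{x}{|x|}\ge c_0\qquad\text{for }|x|\ge R_0,\ |y|\le1,\ i=1,2.\tag{V}
\end{equation}
This gives $V_i\ge c_0|x|-C$. Condition \eqref{V} follows from the conditions $(V_2)$--$(V_3)$ of \cite{GGYY}. The comparison of the two potentials at infinity, in the form in which it is used in Step 5 of the proof of \cite[Theorem 3.1]{GGYY}, transfers \eqref{V} from the first potential to the second. We need no such comparison, no upper bound on the growth, and no condition on $\partial\Omega$.

For $\beta\notin[a_1,a_2]$ define
\[
a_3=\frac{\beta^2-a_1a_2}{2\beta-a_1-a_2}.
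\]
Then $\beta<a_3<a_1$ if $\beta<a_1$, and $a_2<a_3<\beta$ if $\beta>a_2$. The three types of peaks have masses $m_i=a^*/a_i$. Let $\Sigma$ be the set of all finite sums, including $0$, of the numbers
\[
m_1\ \ (\text{if }\beta\le a_1),\qquad m_2\ \ (\text{if }\beta\le a_2),\qquad m_3\ \ (\text{if }\beta\notin[a_1,a_2]),
\]
with repetitions allowed. The parameters are {\bf non-critical} if $1\notin\Sigma$. For $\beta>a_2$ this says exactly that $\beta$ is none of the numbers $\beta_m^*$.

Write $\lambda_1(V)$ for the first Dirichlet eigenvalue of $-\Delta+V$ in $\Omega$. The semi-trivial solutions form two families $\mathcal S_1,\mathcal S_2$, where $\mathcal S_i$ consists of the pairs $(U,\mu)$ with
\[
-\Delta U+V_iU=a_iU^3+\mu U,\qquad 0<U\in H_0^1(\Omega),\qquad\int_\Omega U^2=1 .
\]

\begin{theorem}\label{th1}
Assume \eqref{V}, $\beta\notin[a_1,a_2]$ and $1\notin\Sigma$. If $k=0$, assume also $a_3<a^*$. Then \eqref{sys}--\eqref{mass} has a nontrivial solution in each of the following cases:
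\begin{enumerate}
\item[(i)] $\beta>a_2$, and $\displaystyle\sup_\Omega(V_{3-i}-V_i)<(\beta-a_i)\inf_{\mathcal S_i}\int_\Omega U^4$ for $i=1,2$;
\item[(ii)] $\beta<a_1$, and $\displaystyle\sup_\Omega(V_i-V_{3-i})<\frac{a_i-\beta}{a_i}\inf_{\mathcal S_i}\big(\lambda_1(V_i)-\mu\big)$ for $i=1,2$;
\item[(iii)] $\beta>\bar\beta$, where $\bar\beta<\infty$ depends only on $\Omega,V_1,V_2,a_1,a_2$.
\end{enumerate}
The infima are positive, and the condition for $i$ is void if $\mathcal S_i=\emptyset$.
\end{theorem}

The bounds on $V_1-V_2$ in \cite{GGYY} imply those in (i) and (ii), so all four cases of Theorem A are covered. In (iii) nothing is assumed about $V_1-V_2$.

For $k\ge1$, Theorem \ref{th1} is a special case of a spectral criterion, valid for every $\beta\ge0$. For $(U,\mu)\in\mathcal S_i$ set
\[
\sigma(U,\mu)=\lambda_1(V_{3-i}-\beta U^2)-\mu .
\]
We call this solution (transversally) {\bf stable} if $\sigma>0$ and {\bf unstable} if $\sigma<0$.

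\begin{theorem}\label{th2}
Assume \eqref{V}, $k\ge1$ and $1\notin\Sigma$. Then \eqref{sys}--\eqref{mass} has a nontrivial solution if either
\begin{enumerate}
\item[(U)] every semi-trivial solution is unstable, or
\item[(S)] every semi-trivial solution is stable, and $a_1,a_2\notin a^*\N$.
\end{enumerate}
\end{theorem}

If $\beta\le a_1$, the condition $a_1,a_2\notin a^*\N$ is already part of $1\notin\Sigma$.

Next we recall the degree introduced in \cite{GGYY}. Put $\lambda_0=-\min_i\lambda_1(V_i)$ and
\[
q_i(u)=a_iu_i^2+\beta u_{3-i}^2,\qquad f_i^\eps(u)=q_i(u)u_i+\eps u_{3-i},\qquad (R_\lambda g)_i=(-\Delta+V_i+\lambda)^{-1}g_i .
\]
For $\eps>0$ and $u\ne0$, let $\mathbb T^\eps u=R_\lambda f^\eps(|u_1|,|u_2|)$, where $\lambda>\lambda_0$ is the unique number for which this pair has mass one. Define
\[
d=\deg(\mathrm{Id}-\mathbb T^\eps,\bar B_R\setminus B_\delta,0),
\]
with balls in $\mathcal H$, $R$ large and $\delta$ small. In \cite[Theorem 1.4]{GGYY} it is shown that $d=1$ or $d=k$ in certain ranges with $a_1<a^*$, $a_2<2a^*$ and $\beta<\beta_2^*$. To state the general formula, let
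\[
\Pi(t)=\begin{cases}
1-t^{m_1}-t^{m_2}+t^{m_3},&0\le\beta<a_1,\\
1-t^{m_2},&a_1\le\beta\le a_2,\\
1-t^{m_3},&\beta>a_2,
\end{cases}
\]
and expand $\Pi(t)^{1-k}=\sum_{s\in\Sigma}g_st^s$ as a formal series.

\begin{theorem}\label{th3}
Assume \eqref{V}, $k\ge0$ and $1\notin\Sigma$.
\begin{enumerate}
\item[(i)] For every $\eps>0$ the degree is well defined, and $d=\sum_{s<1}g_s$. In particular,
\[
d=\binom{m+k-1}{m}\qquad\text{if }\beta>a_2\text{ and }ma^*<a_3<(m+1)a^* ,
\]
which includes all $\beta\in(\beta_m^*,\beta_{m+1}^*)$.
\item[(ii)] Suppose that, for each $i$, either all elements of $\mathcal S_i$ are unstable, or all are stable and $a_i\notin a^*\N$. Put $d_i=0$ in the first case, and $d_i=\binom{n_i+k-1}{n_i}$ with $n_i=\lfloor a_i/a^*\rfloor$ in the second. Then the nontrivial solutions form a compact set, whose degree for $\mathrm{Id}-\mathbb T^0$ is $d-d_1-d_2$.
\end{enumerate}
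\end{theorem}

Here $\binom{-1}{0}=1$, and $\mathbb T^0$ is defined by the same rule when $u_1,u_2\neq0$. The binomial coefficient is the one in the formula of Chen and Lin \cite{CL} for the mean field equation. Our proof shows that it is also the degree of the single Gross--Pitaevskii equation with coefficient $a\in(ma^*,(m+1)a^*)$.

Finally, none of the values $\beta_m^*$ can be included in Theorem \ref{th1}(i).

\begin{theorem}\label{th4}
Let $\Omega$ have $k\ge1$ holes and let $m\ge1$. There is a smooth potential $V\ge0$, equal to a positive multiple of $|x|^2$ for large $|x|$ and with $\partial_\nu V>0$ on $\partial\Omega$, such that \eqref{sys}--\eqref{mass} with $V_1=V_2=V$ has no nontrivial solution whenever $a_2<ma^*$ and $\beta=\beta_m^*$.
\end{theorem}

This potential satisfies all the conditions $(V_1)$--$(V_4)$ of \cite{GGYY}.

\begin{remark}\label{rem}
The hypothesis ``(U) or (S)'' cannot simply be dropped. If $V_1=V_2$ and $a_1<\beta<a_2$, then $\mathcal S_1$ is unstable and $\mathcal S_2$ is stable. A nontrivial solution would satisfy $\int(q_1(u)-q_2(u))u_1u_2=0$ with $q_1(u)<q_2(u)$, so there is none.

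There is also none if $\max\{a_2,\beta\}<a^*/2$ and $V_2=V_1+c$ with $c$ large. Indeed, $\mu<\lambda_1(V_1)$ and the Gagliardo--Nirenberg inequality bound $\|u\|_{L^4}$ independently of $c$. Then $\mu=c+\lambda_1(V_1-q_2(u))\ge c-C$, a contradiction.

We do not decide whether every critical value has to be excluded when $\beta\le a_2$.
\end{remark}

The proofs rest on three steps.

{\bf Step 1.} We identify $d$ with the index of the solutions of mass less than one at a large fixed frequency. A Morse potential splits the generating series of these indices into local factors, one for each critical point. The factors are determined by the disc and the annulus. Clusters of peaks never have to be classified.

{\bf Step 2.} The degree does not suffice for Theorem \ref{th2}. For example, if $k=2$, $\beta=0$, $m_1=0.6$ and $m_2=0.35$, then $d-d_1-d_2=0$. We show instead that, in the absence of nontrivial solutions, every sphere can be contracted within a low sublevel of a truncated energy, enlarged in case (S) by the pairs with one zero component. Rotations about a hole then contradict a Borsuk--Ulam theorem. The use of low sublevels follows an idea of Djadli and Malchiodi \cite{DM}. The alternative (U)/(S) appears at fixed frequencies in Ambrosetti and Colorado \cite{AC}, and for the index in cones in Dancer \cite{D1}.

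{\bf Step 3.} For Theorem \ref{th4} we take a deep harmonic well and $k$ very flat saddles. Peaks on the saddles have an excess of mass, and a peak in the well has a larger deficit. For one peak, the relation between this sign and $\Delta V$ is due to \cite{LPWY}.

Section \ref{s2} contains the blow-up analysis. Theorem \ref{th3} is proved in Section \ref{s3}, Theorems \ref{th1} and \ref{th2} in Section \ref{s4}, and Theorem \ref{th4} in Section \ref{s5}. The appendices record known facts about two limit problems.

\section{Profile of blow-up solutions}\label{s2}

We write $\lambda=-\mu$ and call $\lambda$ the frequency. Put $F(u)=\int(a_1u_1^4+a_2u_2^4+2\beta u_1^2u_2^2)$, and consider
\begin{equation}\label{P}
-\Delta u_i+P_i(x)u_i=f_i^\eps(u),\qquad u_i\ge0,\qquad i=1,2,
\end{equation}
with $P_i\in C^1$ and $\eps\ge0$. We say that a solution is \emph{admissible} if both operators $-\Delta+P_i-q_i(u)$ are nonnegative on test functions. If $u_i>0$, then $u_i$ is a positive supersolution, so the $i$-th operator is nonnegative. Hence nontrivial solutions are admissible, and so are all nonzero solutions when $\eps>0$. A semi-trivial solution of \eqref{sys}--\eqref{mass} is admissible exactly when $\sigma\ge0$.

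Let $D$ be a smooth domain, possibly $\R^2$, with outward normal $\nu$, and let $O$ be open. In Lemmas \ref{conc} and \ref{bub}, $u_n$ solves \eqref{P} in $D\cap O$ with potentials $P_{in}$ and coefficients $\beta_n\to\beta$, $\eps_n\to\eps$. It vanishes on $\partial D\cap O$, is extended by zero, and has bounded mass in $O$. We pass to subsequences freely. The function $w_n=u_{1n}+u_{2n}$ satisfies
\begin{equation}\label{sub}
-\Delta w_n+\big(\min_iP_{in}-\eps_n\big)w_n\le C_0w_n^3\quad\text{in }O .
\end{equation}
For a unit vector $e$ and $\zeta\in C_c^\infty(O)$, multiplying \eqref{P} by $2\zeta\partial_eu_i$ gives the Pohozaev estimate
\begin{equation}\label{poh}
\Big|\sum_i\int_D\zeta\,\partial_eP_i\,u_i^2+\int_{\partial D}\zeta|\partial_\nu u|^2e\cdot\nu\Big|
\le C\int_D|\nabla\zeta|\Big(|\nabla u|^2+\sum_i|P_i|u_i^2+|u|^4+\eps|u|^2\Big).
\end{equation}

\begin{lemma}\label{reg}
There is $\delta_0>0$, depending only on $C_0$, with the following property. If $w\ge0$ is continuous on $\bar B_r(x)$, $-\Delta w\le C_0w^3$ in $B_r(x)$ and $\int_{B_r(x)}w^2\le2\delta_0$, then $w\le C/r$ in $B_{r/2}(x)$.
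\end{lemma}

\begin{proof}
Let $y_0$ maximize $(r-|y-x|)w(y)$, and assume $w(y_0)>0$. Put $s=(r-|y_0-x|)/2$ and $\rho=\min\{s,1/w(y_0)\}$. In $B_\rho(y_0)$ we have $w\le2w(y_0)$, so $-\Delta w\le4C_0\rho^{-2}w$. The local estimate for subsolutions gives $\rho w(y_0)\le C\sqrt{\delta_0}<1$. Therefore $\rho=s$ and $sw(y_0)<1$.
\end{proof}

\begin{lemma}\label{conc}
Suppose $p_n:=\min_i\inf_{D\cap O}P_{in}\to\infty$. Then $|u_n|^2dx$ converges in $O$ to a measure with finite support $S$. On each compact set $K\subset O\setminus S$,
\begin{equation}\label{exp}
\sup_K|u_n|+\int_K\Big(|\nabla u_n|^2+\sum_iP_{in}u_{in}^2\Big)\le Ce^{-c\sqrt{p_n}} .
\end{equation}
Moreover, $x_0\notin S$ if there is a unit vector $e$ such that, in a fixed neighborhood of $x_0$, $\partial_eP_{in}\ge c>0$ for $i=1,2$ and $e\cdot\nu\ge0$ on $\partial D$.
\end{lemma}

\begin{proof}
Let $S$ be the set of atoms of the limit measure with mass at least $\delta_0$. By Lemma \ref{reg}, $w_n$ is locally bounded outside $S$. There \eqref{sub} gives $-\Delta w_n+\frac12p_nw_n\le0$, and the pointwise bound follows by comparison. Testing \eqref{P} with $\zeta^2u_{in}$ gives the integral bound.

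For the last statement, apply \eqref{poh} with a cutoff $\zeta\geq 0$ that equals $1$ near $x_0$ and whose gradient is supported away from $S$. It gives $\int\zeta|u_n|^2\to0$.
\end{proof}

By a \emph{bubble} we mean a nonzero $H^1(\R^2)$ solution of \eqref{P} with $P_i=1$ and $\eps=0$. The bubbles are listed in Appendix \ref{appA}. Each has mass $m_1$, $m_2$ or $m_3$, and satisfies $F=2M$.

\begin{lemma}\label{bub}
\begin{enumerate}
\item[(i)] Let $B\Subset O$ be a disc and $\ell_n\ge1$. If $|P_{in}|\le C\ell_n^2$ in $B$ and $|u_n|\le C\ell_n$ near $\partial B$, then $|u_n|\le C'\ell_n$ in $B$.
\item[(ii)] In Lemma \ref{conc}, let $x_0\in S$. Suppose that, for $i=1,2$, $P_{in}/\ell_n^2$ converges uniformly near $x_0$ to a function equal to $1$ at $x_0$. Then there are bubbles $U^1,\dots,U^l$, $l\ge1$, and points $x_{jn}\to x_0$, with $\ell_n|x_{jn}-x_{j'n}|\to\infty$ for $j\neq j'$, such that $\ell_n^{-1}u_n(x_{jn}+\cdot/\ell_n)\to U^j$ in $C^1_{\rm loc}$. In a small disc $B$ about $x_0$,
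\begin{equation}\label{dec}
|u_n(x)|\le C\ell_n\sum_je^{-\ell_n|x-x_{jn}|/2}+Ce^{-c\ell_n}.
\end{equation}
In particular $\int_B|u_n|^2\to\sum_jM(U^j)$.
\item[(iii)] If in (ii) the $u_n$ are admissible and some $U^j$ has only its $i$-th component nonzero, then $\beta\le a_i$. Hence $\sum_jM(U^j)\in\Sigma$ for admissible $u_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If not, rescale at a maximum point by the maximum value. The limit is a bounded nonzero $L^2$ solution $U\ge0$ of $-\Delta U=f^0(U)$, either in $\R^2$ or in a half-plane with zero boundary values. In $\R^2$, nonnegative superharmonic functions are constant, which is impossible. In a half-plane we have $U\in H^1$, and \eqref{poh} with $e=\nu$ and $\zeta\uparrow1$ gives $\partial_\nu U=0$. This contradicts Hopf's lemma.

(ii) Choose $B$ so that $P_{in}-\eps_n\ge\frac34\ell_n^2$ in $B$, and fix $\delta>0$ with $C_0\delta^2\le\frac14$. Suppose $w_n(x_n)\ge\delta\ell_n$ with $x_n\in B$. Then $x_n\to x_0$, and by (i) the functions $\ell_n^{-1}u_n(x_n+\cdot/\ell_n)$ converge to a bubble; the half-plane is excluded as above. Since the mass is bounded, only finitely many such sequences can be chosen at mutual distances much larger than $1/\ell_n$.

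Take a maximal family $x_{jn}$. For some $R$ we have $-\Delta w_n+\frac12\ell_n^2w_n\le0$ in $B\setminus\bigcup_jB_{R/\ell_n}(x_{jn})$. Comparison and \eqref{exp} give \eqref{dec}. Since $x_0\in S$, we must have $l\ge1$.

(iii) Let, say, $U^j=(Q/\sqrt{a_1},0)$ up to translation. Admissibility passes to the limit, so $-\Delta+1-(\beta/a_1)Q^2\ge0$. Testing with $Q$ gives $\beta\le a_1$.
\end{proof}

Let $\Sigma'\supset\Sigma$ be the set of all finite sums of masses of bubbles. It is a locally finite set.

\begin{proposition}\label{glob}
Let $\partial D$ be compact. Let $u_n\in H^1_0(D)^2$ solve \eqref{P} with bounded mass, $\beta_n\to\beta$, $\eps_n\to\eps$ and $P_{in}=\lambda_n+V_{in}$. Assume that the potentials $V_{in}\ge0$ satisfy \eqref{V} uniformly if $D$ is unbounded.
\begin{enumerate}
\item[(i)] If $\lambda_n$ is bounded and the $V_{in}$ are locally uniformly bounded, then $u_n$ is bounded in $L^\infty$ and in the energy norm.
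\item[(ii)] If $\lambda_n\to\infty$ and $P_{in}/\lambda_n\to W$ locally uniformly for $i=1,2$, then along a subsequence $M(u_n)$ tends to an element of $\Sigma'$. The limit lies in $\Sigma$ if the $u_n$ are admissible, and it is positive if $u_n\ne0$. If $W=1$ on $S$, then $F(u_n)/\lambda_n-2M(u_n)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|x_n|\to\infty$. After a translation and a rotation, Lemma \ref{conc} applies in $B_1(x_n)$ with $e=x_n/|x_n|$. By \eqref{V} there is no concentration point, so $u_n(x_n)\to0$. Hence $|u_n|\le1$ outside a fixed disc. Outside a larger disc, \eqref{sub} then gives $|u_n|\le Ce^{-|x|}$.

Now (i) follows from Lemma \ref{bub}(i) and the equation. Part (ii) follows from Lemmas \ref{conc} and \ref{bub}, with $\ell_n^2=\lambda_nW(x_0)$. For the positivity, note that \eqref{sub} forces $\max w_n\ge c\sqrt{\lambda_n}$ when $u_n\neq0$.
\end{proof}

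Admissibility gives $\lambda\ge\lambda_0$ when $P_i=\lambda+V_i$. So we obtain the following consequence.
\begin{equation}\label{comp}
\begin{gathered}
\text{If $1\notin\Sigma$, the admissible solutions $(u,\lambda,\eps)$ with $P_i=\lambda+V_i$,}\\
\text{$M(u)=1$ and $0\le\eps\le\eps_0$ form a compact set, for every $\eps_0>0$.}
\end{gathered}
\end{equation}

\section{The degree formula}\label{s3}

We use the fixed point index in the cone of nonnegative pairs in $H^1(\R^2)^2$, extending functions by zero. The map $f^\eps$ is continuous from $H^1$ to $L^2$ and bounded on bounded sets. All the Green operators below preserve positivity. They are compact from $L^2$ to $H^1$, jointly with their parameters, because the potentials tend to infinity uniformly. By the commutativity of the index, $d$ is the index in this cone of the fixed point set of $\mathbb T^\eps$. That set is compact by \eqref{comp}. Fix $\eps>0$.

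\subsection{Reduction to a fixed frequency}

\begin{lemma}\label{red}
If $1\notin\Sigma$, then $d=\operatorname{ind}(R_\Lambda f^\eps,\{M<1\})$ for all large $\Lambda$.
\end{lemma}

\begin{proof}
For $\Lambda>\lambda_0$ let $K^\eps_\Lambda u=R_\lambda f^\eps(u)$, where $\lambda$ is the smallest number in $[\Lambda,\infty)$ with $M(R_\lambda f^\eps(u))\le1$. For $g\neq0$, $M(R_\lambda g)$ decreases strictly to $0$ as $\lambda$ increases. Hence $K_\Lambda^\eps u$ is completely continuous in $(\Lambda,\eps,u)$. Its fixed points are the solutions of \eqref{P} with $P_i=\lambda+V_i$ for which
\[
\lambda=\Lambda,\ M(u)\le1\qquad\text{or}\qquad\lambda>\Lambda,\ M(u)=1 .
\]
By Proposition \ref{glob}(i) and \eqref{comp}, they stay bounded when $\Lambda$ varies in a compact interval. So the total index of $K_\Lambda^\eps$ does not depend on $\Lambda$. For large $\Lambda$ all fixed points have $M<1$, and the total index is $\operatorname{ind}(R_\Lambda f^\eps,\{M<1\})$.

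Let $-\lambda_\eps$ be the first eigenvalue of the operator $u\mapsto((-\Delta+V_i)u_i-\eps u_{3-i})_{i}$, with positive eigenfunction $\phi$. Then $\lambda_\eps>\lambda_0$. Testing with $\phi$ shows that every nonzero solution has $\lambda>\lambda_\eps$. Take $\Lambda\in(\lambda_0,\lambda_\eps)$. The nonzero fixed points of $K^\eps_\Lambda$ are then those of $\mathbb T^\eps$, and the two maps agree near them. Near $0$ we have $K^\eps_\Lambda=R_\Lambda f^\eps$. Testing with $\phi$ again shows that $u=R_\Lambda(f^\eps(u)+t\phi)$ has no solution in the cone for $t>0$. So $0$ has index zero, and the total index is $d$.
\end{proof}

\subsection{The generating series}

Let $D$ be $\Omega$, a disc, or a round annulus. In the last two cases take $V_i=0$. Let $\rho>0$, $\rho\notin\Sigma$. By Proposition \ref{glob}, $\operatorname{ind}(R_\Lambda f^\eps,\{M<\rho\})$ is defined and independent of $\Lambda$ for large $\Lambda$, and it is locally constant in $\rho$. We write it as $\sum_{s<\rho}c_s$, with $s\in\Sigma$, and set
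\[
G_D(t)=\sum_{s\in\Sigma}c_st^s .
\]
Thus $c_s$ is the index of the solutions with mass close to $s$. The only solution with small mass is $0$, so $c_0=1$.

\begin{lemma}\label{loc}
There are formal series $G_{\min}$ and $G_{\rm sad}$, the same for the three domains, such that $G_D=G_{\min}G_{\rm sad}^{\,k(D)}$, where $k(D)$ is the number of holes of $D$.
\end{lemma}

\begin{proof}
A compact planar surface with $k(D)$ holes is a disc with $k(D)$ one-handles. So there is a smooth Morse function $W\ge1$ on $\bar D$ whose critical points $p_j$ are one minimum and $k(D)$ saddles, with $\partial_\nu W>0$ on $\partial D$, and with $W=|x|^2$ for large $|x|$. Deform the potentials by
\[
P_i=\Lambda+(1-t)V_i+t\Lambda(W-1),\qquad 0\le t\le1 .
\]
By Proposition \ref{glob}, for large $\Lambda$ no solution has mass $\rho$ and the index is unchanged. So we may take $P_i=\Lambda W$. By Lemma \ref{conc}, the mass now concentrates only at the points $p_j$.

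Fix a small $r>0$ and put $B_j=B_{3r}(p_j)$. Let $\mathcal G$ and $\mathcal G'$ be the Dirichlet Green operators of $-\Delta+\Lambda W$ in $D$ and in $\bigcup_jB_j$. Consider
\begin{equation}\label{hom}
u=\big((1-t)\mathcal G+t\mathcal G'\big)f^\eps(u),\qquad 0\le t\le1,
\end{equation}
in the closure of
\[
\mathcal U=\Big\{u:\ M(u)<\rho,\ \int_{\R^2\setminus\bigcup_jB_r(p_j)}|u|^2<\delta_0\Big\}.
\]
At $t=0$, the set $\mathcal U$ contains all solutions of mass less than $\rho$.

A solution of \eqref{hom} solves \eqref{P} in each $B_j$, and satisfies $-\Delta u_i+\Lambda u_i\le f_i^\eps(u)$ in $\R^2$. By Lemma \ref{reg}, it is bounded outside $\bigcup_jB_{2r}(p_j)$, uniformly in $t$ and $\Lambda$. Testing with a cutoff shows that its mass outside $\bigcup_jB_{5r/2}(p_j)$ is $O(1/\Lambda)$. Apply Lemmas \ref{conc} and \ref{bub} in each $B_j$. As $\Lambda\to\infty$, the mass outside $\bigcup_jB_r(p_j)$ tends to zero, and the mass in $B_j$ approaches $\Sigma$. So there is no solution on $\partial\mathcal U$ for large $\Lambda$. For fixed $\Lambda$, the solutions are bounded by Lemma \ref{bub}(i).

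We may therefore compute the index at $t=1$, where the discs decouple. The product formula gives $G_D=\prod_jG_j$. Here the coefficient of $t^s$ in $G_j$ is the index of the Dirichlet solutions in $B_j$ with mass close to $s$ and with mass less than $\delta_0$ outside $B_r(p_j)$.

By the same estimates, $G_j$ does not change when $W$ is deformed in $\bar B_j$ through positive functions whose only critical point is $p_j$. For small $r$, the linear deformation to $1+y_1^2\pm y_2^2$, in the principal axes at $p_j$, is of this kind. So $G_j$ depends only on the Morse index of $p_j$.
\end{proof}

\begin{lemma}\label{ann}
For an annulus, $G_D=1$.
\end{lemma}

\begin{proof}
For large $\Lambda$, a nonzero solution of mass less than $\rho$ is not radial, since it concentrates on a nonempty finite set. So these solutions have an isolating neighborhood which contains no radial pair.

We use a standard device for $S^1$-invariant gradient maps (compare \cite{D2}) and replace $-\Delta$ by $-\Delta+t\partial_\vartheta$, where $\vartheta$ is the polar angle. Multiplying the equations by $\partial_\vartheta u_i$ and adding gives $t\int|\partial_\vartheta u|^2=0$. So for $t\ne0$ the neighborhood contains no solution, and its index is zero.
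\end{proof}

\begin{lemma}\label{disc}
For a disc, $G_D=\Pi$.
\end{lemma}

\begin{proof}
Let the coefficients $(\beta',\eps')$ vary in $[0,\beta+1]\times[0,\eps]$. The system is cooperative, so all solutions are radial by the method of moving planes \cite{Tr}. Hence, as $\Lambda\to\infty$, a sequence of nonzero solutions of bounded mass has exactly one bubble. Take $\rho$ larger than the supremum of the masses of all bubbles in this parameter range. For large $\Lambda$, the total index of the nonzero solutions with $M<\rho$ is then independent of $(\beta',\eps')$.

At $(0,0)$ the system decouples. The equation $-\Delta u+\Lambda u=a_iu^3$ has a unique positive Dirichlet solution in the disc \cite{Kw}, of index $-1$ in the cone \cite{FLN}. It is the least energy solution, so its mass is bounded and tends to $m_i$. The nonzero solutions of the system thus have masses close to $m_1$, $m_2$ and $m_1+m_2$, with indices $-1$, $-1$ and $1$. Their total index is $-1$.

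Suppose $\beta<a_1$. For $\beta'\in[0,\beta]$ we have $m_3(\beta')>m_1\ge m_2$. So the groups of solutions with different limiting masses stay apart and keep their indices. This gives $G_D=1-t^{m_1}-t^{m_2}+t^{m_3}$.

Suppose $\beta>a_1$ or $\beta=a_1=a_2$. By Lemma \ref{bub}(iii), only one limiting mass is possible, namely $m_2$ if $\beta\le a_2$ and $m_3$ if $\beta>a_2$. It carries the total index $-1$.

Finally, if $\beta=a_1<a_2$, increase $\beta$ slightly. The groups with masses close to $m_1$ and $m_2$ stay apart, and we are in the preceding case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) Lemmas \ref{loc}--\ref{disc} give $G_{\min}=\Pi$ and $G_{\min}G_{\rm sad}=1$. So $G_\Omega=\Pi^{1-k}$, and Lemma \ref{red} gives the formula. For $\beta>a_2$, the sum is the coefficient of $z^m$ in $(1-z)^{-k}$, which is $\binom{m+k-1}{m}$.

(ii) Let $\mathcal A$ be the set of admissible solutions of \eqref{sys}--\eqref{mass}. By \eqref{comp} it is compact, and the fixed points of $\mathbb T^\eps$ approach it as $\eps\to0$. A nontrivial solution satisfies $\lambda_1(V_i-q_i(u))=\mu$ for both $i$. The first eigenvalue is continuous under $L^2$ perturbations of the potential, so a semi-trivial limit of nontrivial solutions would have $\sigma=0$. Thus $\mathcal A$ is the disjoint union of the compact set of nontrivial solutions and the stable families $\mathcal S_i$.

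On $\mathcal A$ we have $\lambda>\lambda_0$. Choose $\Lambda\in(\lambda_0,\min_{\mathcal A}\lambda)$. Near $\mathcal A$, and for small $\eps>0$, we have $K^\eps_\Lambda=\mathbb T^\eps$. Letting $\eps\to0$ shows that $d$ is the index of $\mathcal A$ for $K^0_\Lambda$.

Suppose $\mathcal S_1$ is stable. In $K^0_\Lambda$ replace $f_2^0$ by $tf_2^0$, $0\le t\le1$. Near $\mathcal S_1$ the operator $-\Delta+V_2+\lambda-tq_2(u)$ is positive, so all nearby fixed points have $u_2=0$ and lie in $\mathcal S_1$. At $t=0$ the map takes values in $\{u_2=0\}$. Hence the index of $\mathcal S_1$ equals the degree $d_{\rm sc}(a_1,V_1)$ of the single equation. The same holds for $\mathcal S_2$.

It remains to compute $d_{\rm sc}(a,V)$ for $a\notin a^*\N$. Apply what we have just proved to a system with $V_1=V_2=V$ and $a_1<\beta<a_2=a$. By Remark \ref{rem}, $\mathcal A=\mathcal S_2$. So (i) gives $d_{\rm sc}(a,V)=\binom{n+k-1}{n}$ with $n=\lfloor a/a^*\rfloor$.
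\end{proof}

\section{Existence results}\label{s4}

In this section $\eps=0$. Until the proof of Theorem \ref{th2} is complete, we assume its hypotheses and suppose that there is no nontrivial solution. Fix $0<\theta_1<\theta_2<1$ with $[\theta_1,1)\cap\Sigma'=\emptyset$.

\subsection{A truncated functional}

Let $\mathcal M=\{u\in\mathcal H:M(u)=1\}$, and let $\Mp$ be the subset of nonnegative pairs. We call $\{u_1=0\}$ and $\{u_2=0\}$ the \emph{faces} of $\Mp$. Put $T_i(u_i)=\int(|\nabla u_i|^2+V_iu_i^2)$ and $T=T_1+T_2$. For large $\Lambda$ define, on $\mathcal M$,
\[
I(u)=\frac1\Lambda\,h\big(T(u)+\Lambda,F(u)\big),\qquad h(A,B)=\max_{0\le\tau\le1}\Big(\tau A-\frac{\tau^2}2B\Big).
\]
The maximum is attained at $\tau(u)=\min\{1,(T+\Lambda)/F\}$. The Gagliardo--Nirenberg inequality gives $F\le CT$. So, with constants that depend only on $a_2$ and $\beta$,
\begin{equation}\label{coer}
\tau(u)\ge c,\qquad T(u)\le C\Lambda I(u).
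\end{equation}
The derivative $\Lambda I'=\tau T'-\frac{\tau^2}2F'$ is locally Lipschitz. By \eqref{coer} and the compactness of $\mathcal H\subset L^2\cap L^4$, the functional $I$ satisfies the Palais--Smale condition on $\mathcal M$.

Let $u\in\Mp$ be a critical point, and let $\tau=\tau(u)$. Then $v=\sqrt\tau\,u$ solves \eqref{sys} with mass $\tau$ and frequency $\lambda=\tau F(u)-T(u)$, and
\begin{equation}\label{crit}
\lambda\le\Lambda,\qquad(1-\tau)(\Lambda-\lambda)=0,\qquad\Lambda I(u)=\tau(\Lambda-\lambda)+\tfrac12F(v).
\end{equation}

Let $\Phi_t(u)$ be obtained by following the flow of $-\nabla I/(1+\|\nabla I\|)$ on $\mathcal M$ for time $t$, and then taking the absolute values of both components. These maps of $\Mp$ depend continuously on $(t,u)$ and do not increase $I$. They preserve each face, because $I$ is even in each component. We have
\begin{equation}\label{ps}
\begin{gathered}
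\text{if $u_n\in\Mp$, $I(u_n)\le C$ and $I(u_n)-I(\Phi_1u_n)\to0$, then along a subsequence}\\
\text{$u_n$ and $\Phi_1u_n$ converge to the same critical point in $\Mp$.}
\end{gathered}
\end{equation}
Indeed, the flow lines have lengths tending to zero and contain a Palais--Smale sequence. All of this also applies with other domains and potentials.

Let $Z=\emptyset$ in case (U). In case (S), let $Z$ be the union of the two faces, in whichever domain is being considered. Set
\[
X=\{u\in\Mp:I(u)\le\theta_2\}\cup Z .
\]

\begin{proposition}\label{fill}
For large $\Lambda$, the set $X$ is nonempty, and every continuous map from a sphere $S^j$, $j\ge0$, to $X$ extends to a continuous map from the ball to $X$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We claim that, for large $\Lambda$, each critical point $u\in\Mp$ with $I(u)\ge\theta_2$ lies in a face. We also claim that $v=\sqrt\tau u$ is not admissible in case (U), and that $\tau=1$ and $u$ is stable in case (S).

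If $\tau=1$, this is our assumption. Consider a sequence of such points with $\tau_n<1$ and $\Lambda_n\to\infty$. Then $\lambda_n=\Lambda_n$. By \eqref{crit} and Proposition \ref{glob}, $I(u_n)-\tau_n\to0$ and $\tau_n$ approaches $\Sigma'$. Hence $\tau_n\to1$. Since $1\notin\Sigma$, $v_n$ is not admissible for large $n$, so it has a zero component. Then $1$ is a multiple of $m_1$ or of $m_2$, which is excluded in case (S). This proves the claims.

Fix $\Lambda$ and $b>\theta_2$. Let $K$ be the compact set of critical points in $\Mp$ with $\theta_2\le I\le b$.

{\bf Step 2.} We construct a homotopy $\Gamma_t$ of $\Mp$, with $\Gamma_0=\mathrm{Id}$, which does not increase $I$ and fixes the points of $Z$. On some neighborhood $\mathcal N$ of $K$ it will satisfy $\Gamma_1(\mathcal N)\subset Z$ in case (S), and $I\circ\Gamma_1\le I-\kappa$ with $\kappa>0$ in case (U). Let $z\in K$, say $z=(U,0)$.

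In case (S), for $u$ near $z$ put $r=\int u_2^2$ and
\[
u^t=\Big(\sqrt{1+\tfrac{tr}{1-r}}\;u_1,\ \sqrt{1-t}\;u_2\Big)\in\Mp,\qquad0\le t\le1 .
\]
With $\tau=\tau(u^t)$,
\[
\frac\Lambda\tau\frac{d}{dt}I(u^t)=\frac r{1-r}\Big(T_1(u_1)-\tau\int q_1(u^t)u_1^2\Big)-\Big(T_2(u_2)-\tau\int q_2(u^t)u_2^2\Big).
\]
As $u\to z$, uniformly in $t$, the first bracket tends to $\mu$, and the second is at least $r(\mu+\sigma-o(1))$. Since $\sigma>0$, $I(u^t)$ is nonincreasing in $t$ for $u$ near $z$. Set $\Gamma_t(u)=u^{t\eta(u)}$, where the cutoff $\eta$ equals $1$ near $K\cap\{u_2=0\}$ and is supported in a small neighborhood of that set. Do the same near the other face.

In case (U), let $\lambda$ and $\tau$ belong to $z$. By Step 1 there is a compactly supported $\phi\ge0$ with $\int\phi^2=1$ and $T_2(\phi)+\lambda-\beta\tau\int U^2\phi^2<0$. Put
\[
u^t=\Big(\sqrt{1-t}\;u_1,\ \sqrt{(1-t)u_2^2+t\phi^2}\Big)\in\Mp .
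\]
This depends continuously on $(t,u)$, and $T(u^t)\le(1-t)T(u)+tT_2(\phi)$. So
\[
\Lambda I(u^t)\le H(t,u):=h\big((1-t)T(u)+tT_2(\phi)+\Lambda,\ F(u^t)\big),
\]
with equality at $t=0$. Since $F(u^t)$ is a polynomial in $t$, $\partial_tH$ is continuous, and
\[
\partial_tH(0,z)=\tau\Big(T_2(\phi)+\lambda-\beta\tau\int U^2\phi^2\Big)<0 .
\]
Thus $I(u^t)<I(u)$ for $u$ near $z$ and $0<t\le t_z$. With a cutoff we obtain a homotopy $u^{tt_z\eta(u)}$ which lowers $I$ strictly near $z$, and also at every point that it moves. Cover $K$ by finitely many of these neighborhoods and compose the homotopies. The resulting map $\Gamma_1$ lowers $I$ strictly on $K$, and hence uniformly near $K$.

{\bf Step 3.} Let $\Theta=\Gamma_1\circ\Phi_1$. By \eqref{ps} and Step 2, there is $\kappa'>0$ such that $\theta_2\le I(u)\le b$ implies $\Theta u\in Z$ or $I(\Theta u)\le I(u)-\kappa'$. So an iterate $\Theta^n$ maps $\{I\le b\}\cap\Mp$ into $X$. It is homotopic to the identity through maps which send $X$ into $X$. In particular $X\neq\emptyset$.

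The set $\Mp$ is contractible, by normalized convex combinations. So a map from a sphere to $X$ extends to a map from the ball to $\Mp$, whose image lies in $\{I\le b\}$ for some $b$. Composing with $\Theta^n$, and using the homotopy on a collar, gives the required extension.
\end{proof}

\subsection{An equivariant map}

Now we use the hole. Move the origin to a point of $O_1$. Choose $0<r_0<R-1$ such that
\[
A:=\{R-1<|x|<R+2\}\ \subset\ \Omega\ \subset\ \Omega':=\{|x|>r_0\},
\]
and put $\omega(x)=\sqrt{1+(|x|-R)^2}-1$. Adding the same constant to $V_1$ and $V_2$ only shifts $\mu$, so we may assume from the start that $V_i\ge c_0\omega$.

Let $I_s$ be the truncated functional in $\Omega'$ with both potentials equal to $s\omega$. Let $I_A$ be the one in $A$ with both potentials equal to the constant $\max_{\bar A}(V_1+V_2)$. Define
\[
X'=\{u\in\Mp(\Omega'):I_{c_0}(u)\le\theta_2\}\cup Z,\qquad X_A=\{u\in\Mp(A):I_A(u)\le\theta_2\}\cup Z .
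\]
Then $X_A\subset X\subset X'$ with continuous inclusions. The sets $X_A$ and $X'$ are invariant under rotations.

\begin{proposition}\label{equi}
For large $\Lambda$ there is a continuous map $\Psi:X'\to X_A$ which commutes with rotations and preserves each face.
\end{proposition}

\begin{proof}
{\bf Step 1.} Fix $L>0$. We claim that, for large $\Lambda$ and all $s\in[c_0,L\Lambda]$, the functional $I_s$ has no critical point in $\Mp(\Omega')$ with value in $[\theta_1,\theta_2]$.

Suppose there is a sequence of such points with $\Lambda_n\to\infty$. By \eqref{crit}, $(1-\theta_2)\Lambda_n\le\lambda_n\le\Lambda_n$. So we may assume $s_n/\lambda_n\to s_*<\infty$, and Proposition \ref{glob} applies with $W=1+s_*\omega$. If $s_*>0$, Lemma \ref{conc} shows that the concentration points lie on the circle $|x|=R$; note that $\partial_\nu\omega>0$ on $\partial\Omega'$. Thus $W=1$ at these points whether or not $s_*=0$. It follows that $F(v_n)=2\lambda_n(\tau_n+o(1))$, and \eqref{crit} gives $I_{s_n}(u_n)=\tau_n+o(1)$. This is impossible, since $\tau_n$ approaches $\Sigma'$.

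{\bf Step 2.} By Step 1 and \eqref{ps}, an iterate of the map $\Phi_1$ for $I_s$ sends $\{I_s\le\theta_2\}$ into $\{I_s\le\theta_1\}$. For $c\ge1$ we have $h(cA,B)\le c^2h(A,B)$. So $\{I_s\le\theta_1\}\subset\{I_{s'}\le\theta_2\}$ whenever $s\le s'\le s\sqrt{\theta_2/\theta_1}$. After finitely many such steps we obtain a map
\[
X'\to\{I_{L\Lambda}\le\theta_1\}\cup Z
\]
which commutes with rotations and preserves each face.

{\bf Step 3.} Let $0\le\zeta\le1$ be a radial cutoff, equal to $1$ for $||x|-R|\le\frac12$ and supported in $\{||x|-R|<1\}$. Let $\psi\ge0$ be smooth, radial and supported in $\{R+1<|x|<R+2\}$, with $\int\psi^2=1$. The map
\[
\hat u_i=\zeta u_i+\psi\Big(\int(1-\zeta^2)u_i^2\Big)^{1/2}
\]
from $\Mp(\Omega')$ to $\Mp(A)$ is continuous, commutes with rotations and preserves each face.

Suppose $I_{L\Lambda}(u)\le\theta_1$. By \eqref{coer}, $\int|\nabla u|^2\le C\Lambda$ and $\int\omega|u|^2\le C/L$. Apply the Gagliardo--Nirenberg inequality to $u$ times a cutoff which vanishes near $|x|=R$. This gives $\int_{\{\zeta<1\}}|u|^4\le C\Lambda/L$. Hence
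\[
\int|\nabla\hat u|^2\le\int|\nabla u|^2+C\sqrt\Lambda,\qquad F(\hat u)\ge F(u)-C\Lambda/L,
\]
with $C$ independent of $L$ and $\Lambda$. So $I_A(\hat u)\le\theta_1+C/L+C/\sqrt\Lambda$. This is at most $\theta_2$ if we first take $L$ large and then $\Lambda$ large.
\end{proof}

\subsection{Proofs of the existence theorems}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $E=\{0\}$ in case (U) and $E=\R$ in case (S). Let $\mathbb S_n$ be the unit sphere of $E\times\C^n$. The circle acts trivially on $E$ and by multiplication on $\C^n$.

{\bf Step 1.} For every $n$ we construct an $S^1$-equivariant map $\gamma_n:\mathbb S_n\to X_A$. In case (S) it will send the poles $(1,0)$ and $(-1,0)$ to the faces $\{u_2=0\}$ and $\{u_1=0\}$, respectively.

In case (U), $\mathbb S_0$ is empty. In case (S), let $\gamma_0$ take the values $(\psi,0)$ and $(0,\psi)$. Suppose $\gamma_n$ is given. The set $\{(y,t)\in\mathbb S_{n+1}:y\in E\times\C^n,\ t\in[0,1]\}$ is a ball with boundary $\mathbb S_n$. By Proposition \ref{fill}, $\gamma_n$ extends to this ball with values in $X\subset X'$. Every orbit in $\mathbb S_{n+1}\setminus\mathbb S_n$ is free and meets the ball exactly once. So the map extends further to a continuous equivariant map $\mathbb S_{n+1}\to X'$. Composing with $\Psi$ gives $\gamma_{n+1}$.

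{\bf Step 2.} For radial $u\in\Mp(A)$, the one-dimensional Sobolev inequality gives $F(u)\le C\|\nabla u\|_{L^2}$. Taking $\tau=1$ in the definition of $h$, we get $I_A(u)\ge1-C/\Lambda>\theta_2$. So the set $\{I_A\le\theta_2\}\cap\Mp(A)$ contains no radial pair. It is compact in $L^2$, by \eqref{coer} and weak lower semicontinuity. Therefore there are finitely many functionals
\[
z_l(u)=\int_A(u\cdot\xi_l)\,e^{\mathrm ij_l\vartheta},\qquad l=1,\dots,N,
\]
with radial $\xi_l\in L^2(A)^2$ and integers $j_l\ge1$, which have no common zero on this set.

Take a prime $p>\max_lj_l$ and positive integers $j_l'$ with $j_lj_l'\equiv1\pmod p$. Define
\[
\pi(u)=\Big(\int(u_1^2-u_2^2),\ z_1(u)^{j_1'},\dots,z_N(u)^{j_N'}\Big)\in E\times\C^N,
\]
omitting the first entry in case (U). The map $\pi$ is $\mathbb Z_p$-equivariant and does not vanish on $X_A$.

{\bf Step 3.} Composing $\gamma_{N+1}$ with $\pi/|\pi|$ gives a $\mathbb Z_p$-equivariant map $\mathbb S_{N+1}\to\mathbb S_N\subset\mathbb S_{N+1}$, which fixes the poles in case (S). It is not onto, so its Lefschetz number is $1$. On the other hand, the Lefschetz number of a $\mathbb Z_p$-map is congruent modulo $p$ to that of its restriction to the fixed set. (After equivariant simplicial approximation, each free orbit of simplices contributes a multiple of $p$ to the Hopf trace.) The restriction has Lefschetz number $0$ in case (U) and $2$ in case (S). This contradiction proves the theorem.
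\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
On $\mathcal S_i$ we have $a_i\int U^4\ge\lambda_1(V_i)-\mu>0$. By Proposition \ref{glob}(i), $\mu$ cannot tend to $\lambda_1(V_i)$ on $\mathcal S_i$. So the infima are positive.

The next two estimates are those behind \cite[Proposition 2.7 and Lemma 7.1]{GGYY}. In case (i), using $U$ as a test function gives
\[
\sigma(U,\mu)\le\sup(V_{3-i}-V_i)-(\beta-a_i)\int U^4<0,
\]
so (U) holds. In case (ii), the function $t\mapsto\lambda_1(V_i-tU^2)$ is concave and equals $\mu$ at $t=a_i$. Hence
\[
\sigma(U,\mu)\ge\frac{a_i-\beta}{a_i}\big(\lambda_1(V_i)-\mu\big)-\sup(V_i-V_{3-i})>0,
\]
so (S) holds.

For (iii), consider the sets $\{\sigma\ge0\}\subset\mathcal S_i$ for $\beta>a_2$. They are compact by Proposition \ref{glob} and Lemma \ref{bub}(iii). They decrease as $\beta$ increases, and their intersection is empty. So they are empty, and (U) holds, for all $\beta$ greater than some $\bar\beta\ge a_2$.

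If $k\ge1$, Theorem \ref{th2} now applies. If $k=0$, then $m_3>1$, and we use Theorem \ref{th3}. For $\beta>a_2$ it gives $d=1$ and $d_1=d_2=0$. For $\beta<a_1$, let $\chi_i=1$ if $m_i<1$ and $\chi_i=0$ otherwise. Then $d=1-\chi_1-\chi_2$ and $d_i=1-\chi_i$, so $d-d_1-d_2=-1$. In both cases the nontrivial solutions have nonzero degree.
\end{proof}

\section{Nonexistence at the critical values}\label{s5}

We first estimate the action $J(w)=\int_{\R^2}(|\nabla w|^2+w^2-\frac12w^4)$ of a cluster. Note that $J(Q)=a^*$. The interaction computations are of the kind used in \cite{KW}. What matters here is that the constant depends only on the number of peaks.

\begin{lemma}\label{clu}
Let $w_n-\sum_{j=1}^lQ(\cdot-y_{jn})\to0$ in $H^1(\R^2)$, where $|y_{in}-y_{jn}|\to\infty$ for $i\ne j$. Suppose $g_n:=-\Delta w_n+w_n-w_n^3\to0$ in $L^2$. Then, for large $n$,
\[
-C_l\Big(\int|g_nw_n|+\int g_n^2\Big)\le J(w_n)-la^*\le C_l\int g_n^2,
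\]
where $C_l$ depends only on $l$.
\end{lemma}

\begin{proof}
We omit $n$. Adjust the centers to minimize the $H^1$ distance, and write $w=\mathcal Q+\phi$ with $\mathcal Q=\sum_jQ_j$ and $Q_j=Q(\cdot-y_j)$. Then $\phi\to0$, and $\phi$ is $H^1$-orthogonal to the first derivatives of every $Q_j$. Put
\[
\eta=\sum_{i\ne j}Q(y_i-y_j),\qquad\mathcal R=\mathcal Q^3-\sum_jQ_j^3 .
\]
Recall that $Q\sim c|y|^{-1/2}e^{-|y|}$ and $Q'/Q\to-1$ at infinity. Hence $Q_iQ_j\le C\eta$ for $i\ne j$, and $0\le\mathcal R\le C\eta\mathcal Q$. Also, a product of two factors of the form $Q_iQ_j$, $i\neq j$, has integral $o(\eta)$. We have
\begin{equation}\label{phi}
-\Delta\phi+\phi-3\mathcal Q^2\phi=g+\mathcal R+3\mathcal Q\phi^2+\phi^3 .
\end{equation}
The kernel of $-\Delta+1-3Q^2$ is spanned by the first derivatives of $Q$ \cite{Kw}. So the standard linear estimate for well separated peaks (see \cite{KW}) gives $\|\phi\|_{H^1}\le C(\eta+\|g\|_{L^2})$.

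Let $c_*=\int Q^3e^{y\cdot e}\,dy>0$, where $e$ is any unit vector. By dominated convergence, $\int Q_i^3Q_j=(c_*+o(1))Q(y_i-y_j)$. Expanding $J$ gives
\begin{equation}\label{act}
\begin{aligned}
J(w)&=la^*-\sum_{i\ne j}\int Q_i^3Q_j+o(\eta)+O\big(\eta\|\phi\|_{H^1}+\|\phi\|_{H^1}^2\big)\\
&=la^*-(c_*+o(1))\eta+O(\|g\|_{L^2}^2).
\end{aligned}
\end{equation}
This proves the upper bound.

For the lower bound we estimate $\eta$. With $e_{ji}=(y_j-y_i)/|y_j-y_i|$,
\[
\int\mathcal R\,\partial_eQ_j=-\sum_{i\ne j}\int Q_j^3\partial_eQ_i+o(\eta)=c_*\sum_{i\ne j}Q(y_i-y_j)\,e\cdot e_{ji}+o(\eta).
\]
Test \eqref{phi} with $\partial_eQ_j$. The left side is $O(\eta\|\phi\|_{H^1})$, and $|\nabla Q_j|\le C(|w|+|\phi|)$. So, for each $j$,
\begin{equation}\label{force}
\Big|\sum_{i:\,i\ne j}Q(y_i-y_j)\,e\cdot e_{ji}\Big|\le C\int(|gw|+g^2)+o(\eta).
\end{equation}
Choose $e$ with $|e\cdot e_{ji}|\ge c_l>0$ for all pairs, and label the centers so that $e\cdot y_j$ increases with $j$. Multiply the sum in \eqref{force} by $j$ and add over $j$. The result is
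\[
\sum_{i<j}(j-i)\,Q(y_i-y_j)\,e\cdot e_{ji}\ge\tfrac12c_l\eta .
\]
Thus $\eta\le C_l\int(|gw|+g^2)$, and \eqref{act} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
{\bf Step 1. Reduction to one equation.} Let $V_1=V_2=V$ and $\beta=\beta_m^*$, so that $\beta>a_2$ and $a_3=ma^*$. The components of a nontrivial solution are proportional, as in \cite{WY}. Indeed, admissibility gives $\int(q_2-q_1)u_2^2\ge0$ and $\int(q_1-q_2)u_1^2\ge0$. Since $q_2-q_1=(\beta-a_1)u_1^2-(\beta-a_2)u_2^2$, a positive combination of these inequalities is $-\int(q_2-q_1)^2\ge0$. Hence $q_1=q_2=a_3|u|^2$, and $v=\sqrt{a_3}\,|u|$ satisfies
\begin{equation}\label{sc}
-\Delta v+(\lambda+V)v=v^3,\qquad0<v\in H_0^1(\Omega),\qquad\int v^2=ma^* .
\end{equation}
The results of Section \ref{s2} apply to \eqref{sc}, regarded as a system with one zero component.

{\bf Step 2. The potential.} Let $N\ge3$ be an integer, to be fixed in terms of $m$ alone. As in Lemma \ref{loc}, take a Morse function $W\ge0$ with one minimum $p$ and $k$ saddles, with $\partial_\nu W>0$ on $\partial\Omega$, and with $W=|x|^2$ for large $|x|$. We may arrange that $W=|x-p|^2$ near $p$, and that $W=c_j-x_1^2+x_2^2$, $c_j>0$, in Euclidean coordinates centered at the $j$-th saddle.

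Choose smooth even functions $\alpha$ and $\gamma$ which are $C^1$-close to $t^2$ on $[-1,1]$, as follows. We require $\alpha(t)=t^{2N}$ near $0$ and $\alpha'(t)>0$ for $t>0$. We require $\gamma\ge0$ to be convex and to vanish exactly on a short interval $[-t_0,t_0]$, $t_0>0$. Near each saddle, add to $W$ a fixed cutoff times $x_1^2-\alpha(x_1)+\gamma(x_2)-x_2^2$. This creates no critical points where the cutoff is less than $1$. The critical set of the new $W$ consists of $p$ and $k$ segments, and near each segment
\[
W=c_j-x_1^{2N}+\gamma(x_2).
\]

We claim that \eqref{sc} has no solution for $V=LW$ with $L$ large. Suppose that it has solutions $(v,\lambda)$ for a sequence $L\to\infty$. Then $\lambda\ge-\lambda_1(LW)\ge-C\sqrt L$. Put $\kappa=\lambda+L\ge L/2$, and call a quantity \emph{negligible} if it is $O(e^{-c\sqrt\kappa})$. Away from $p$ we have $\lambda+LW\ge c\kappa$. By Lemma \ref{conc} and the estimate at infinity in Proposition \ref{glob}, the mass is negligible outside small discs about $p$ and about finitely many concentration points on the segments.

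Let $x_0$ be the center of one of these discs, and let $\zeta$ be a cutoff in the disc with $\zeta=1$ near $x_0$. When $\ell^2:=\lambda+LW(x_0)\to\infty$, put
\[
w(y)=\ell^{-1}(\zeta v)(x_0+y/\ell),\qquad b(y)=L\ell^{-2}\big(W(x_0+y/\ell)-W(x_0)\big).
\]
By \eqref{exp}, $-\Delta w+w-w^3=-bw$ up to a term which is negligible in $L^2$. Multiplying by $w+y\cdot\nabla w$ gives, up to a negligible error,
\begin{equation}\label{vir}
\int\zeta^2v^2=\int w^2=J(w)-\frac12\int(y\cdot\nabla b)\,w^2 .
\end{equation}

{\bf Step 3. Excess of mass at a saddle.} Let $x_0$ lie on a segment. Then $\ell^2$ is comparable to $\kappa$. Take the disc so small that $|b|\le1$ on it and $\gamma'$ does not change sign in it. By Lemma \ref{bub}(ii) and the equation, $w$ satisfies the hypotheses of Lemma \ref{clu} with some $l$, $1\le l\le m$.

Apply \eqref{poh} in the direction $x_2$, with cutoff $\zeta^2$. It shows that $\int\zeta^2|\gamma'|v^2$ is negligible. Since $0\le\gamma\le C|\gamma'|$, all terms containing $\gamma$ are negligible. Put
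\[
\mathcal E=L\ell^{-2}\int\zeta^2x_1^{2N}v^2 .
\]
The presence of a bubble gives $\mathcal E\ge cL\ell^{-2-2N}$, so negligible terms are $o(\mathcal E)$. Thus
\[
\int|b|w^2=(1+o(1))\mathcal E,\qquad-\frac12\int(y\cdot\nabla b)w^2=(N+o(1))\mathcal E .
\]
Lemma \ref{clu} gives $|J(w)-la^*|\le C(m)\mathcal E$, where $C(m)$ does not depend on $N$. Fix $N>C(m)+1$. Then \eqref{vir} gives $\mathcal E\le\int\zeta^2v^2-la^*\le C\mathcal E$.

Next we bound $\mathcal E$ from above. There are at most $m$ peaks. So we can choose $\rho\in[\kappa^{-1/4},C\kappa^{-1/4}]$ such that the two strips $\rho\le|x_1|\le\rho+\kappa^{-1/4}$ are at distance at least $\kappa^{-1/4}$ from all their centers. By \eqref{dec} and elliptic estimates, $v$ and $\nabla v$ are $O(e^{-c\kappa^{1/4}})$ on these strips, within the disc. Apply \eqref{poh} in the direction $x_1$, separately for $x_1>0$ and $x_1<0$, with $\zeta^2$ times a cutoff across the strip. This gives
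\[
L\int_{\{|x_1|\ge2\rho\}}\zeta^2|x_1|^{2N-1}v^2=O(e^{-c\kappa^{1/4}}).
\]
Hence $\mathcal E\le CL\kappa^{-1-N/2}=o(L\kappa^{-2})$. We have proved that
\begin{equation}\label{exc}
0<\int\zeta^2v^2-la^*=o(L\kappa^{-2}).
\end{equation}

{\bf Step 4. Deficit of mass in the well.} Put $\tilde v(z)=L^{-1/4}v(p+L^{-1/4}z)$ and $\tilde\lambda=\lambda/\sqrt L\ge-C$. In a disc with radius of order $L^{1/4}$,
\[
-\Delta\tilde v+(\tilde\lambda+|z|^2)\tilde v=\tilde v^3 ,
\]
and $\tilde v$ is negligible near the boundary. As in Proposition \ref{glob}, outside a fixed disc we have $\tilde v\le Ce^{-|z|}$ up to a negligible term.

The mass near $p$ tends to a multiple of $a^*$, by \eqref{exc} and the constraint. This multiple is not zero. Otherwise the segments would carry $m$ bubbles, and \eqref{exc} would give $\int v^2>ma^*$.

If $\tilde\lambda$ were bounded, then by Lemma \ref{bub}(i) $\tilde v$ would converge in $L^2$ to a solution in the harmonic trap with mass at least $a^*$. This contradicts Proposition \ref{harm}. So $\tilde\lambda\to\infty$. By Lemmas \ref{conc} and \ref{bub}, $\tilde v$ concentrates at $z=0$ only, with $l_0\ge1$ bubbles.

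Now $\ell^2=\lambda$ and $b=\tilde\lambda^{-2}|y|^2=\frac12y\cdot\nabla b$. Therefore
\[
\int bw^2\ge c\tilde\lambda^{-2},\qquad\int b^2w^2\le\tilde\lambda^{-2}\int|z|^4\tilde v^2=o(\tilde\lambda^{-2}),
\]
where the last integral is over the rescaled disc. By \eqref{vir} and the upper bound in Lemma \ref{clu},
\begin{equation}\label{defi}
\int\zeta^2v^2-l_0a^*\le-c\tilde\lambda^{-2}=-cL\lambda^{-2}\le-cL\kappa^{-2}.
\end{equation}
The total number of bubbles is $m$. Adding \eqref{exc} and \eqref{defi} gives $\int v^2<ma^*$, which contradicts \eqref{sc}.
\end{proof}

\appendix

\section{The bubbles}\label{appA}

\begin{theorem}[\cite{WY}, {\cite[Corollary 1.3]{CLWY}}]
Let $\beta>a_2$ or $0<\beta<a_1$. Every solution in $H^1(\R^2)^2$ of $-\Delta U_i+U_i=q_i(U)U_i$, $i=1,2$, with $U_1,U_2>0$ is a translate of
\[
\Big(\sqrt{\tfrac{\beta-a_2}{\beta^2-a_1a_2}}\;Q,\ \sqrt{\tfrac{\beta-a_1}{\beta^2-a_1a_2}}\;Q\Big).
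\]
\end{theorem}

This pair has mass $m_3$. The remaining cases follow from the uniqueness of $Q$ \cite{Kw}. A bubble whose only nonzero component is $U_i$ has mass $m_i$. For $\beta=0$, a positive bubble has mass $m_1+m_2=m_3$. For $\beta\in[a_1,a_2]$, the identity $\int(q_1-q_2)U_1U_2=0$ excludes positive bubbles unless $a_1=a_2=\beta$. In that case $U_1$ and $U_2$ are ground states of the same operator, hence proportional, and the mass is $m_1$. The relation $F=2M$ is the Pohozaev identity.

\section{The mass of solutions in a harmonic trap}\label{appB}

The next fact is known. It is recalled in \cite[Section 1]{GGYY}; see also \cite{Mon} on the monotonicity of the mass. We include a short proof.

\begin{proposition}\label{harm}
Every positive finite energy solution of $-\Delta v+(\lambda+|x|^2)v=v^3$ in $\R^2$ satisfies $\int v^2<a^*$.
\end{proposition}

\begin{proof}
Necessarily $\lambda>-2$. For each such $\lambda$ the positive solution $v_\lambda$ is unique, radial and decreasing \cite{HO}. So it is the least energy solution. Consequently it depends continuously on $\lambda$, its mass tends to $0$ as $\lambda\to-2$ and to $a^*$ as $\lambda\to\infty$, and $\mathcal L=-\Delta+\lambda+|x|^2-3v^2$ has exactly one negative eigenvalue.

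It suffices to show that the mass is a locally injective function of $\lambda$. By the inverse function theorem, we only need to exclude a radial $\psi\ne0$ with $\mathcal L\psi=-cv$, $c\ge0$, and $\int v\psi=0$. From $\mathcal Lv=-2v^3$ and $\mathcal L(v+x\cdot\nabla v)=-(2\lambda+4|x|^2)v$ we get
\[
\int v^3\psi=\frac c2\int v^2,\qquad\int|x|^2v\psi=0 .
\]
So $\psi$ changes sign at least twice as a function of $r=|x|$. If $c=0$, then $\psi$ is the second radial eigenfunction of $\mathcal L$, which changes sign only once. Hence $c>0$.

Each component of $\{\psi>0\}$ now gives a negative direction for $\mathcal L$. So this set is a single annulus $r_1<r<r_2$, with $0<r_1<r_2<\infty$. The positive quantity $-2v'(r)/r$ is the mean over $B_r$ of $v(v^2-\lambda-|x|^2)$. This function decreases as long as it is positive, and stays negative afterwards. So the mean decreases, and $v$ and $v^2$ are convex functions of $r^2$. Subtracting from $v^2$ the affine function of $r^2$ which agrees with it at $r_1$ and $r_2$, we obtain $\int v^3\psi\le0$. This contradicts $c>0$.
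\end{proof}

\end{document}
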